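\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{A Sharp Lower Bound on the Number of\\ Thin Edges in Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{brace} is a bipartite matching covered graph whose tight cuts are all trivial. An edge of a brace is \emph{thin} if its deletion leaves a matching covered graph whose retract is a brace. Carvalho, Lucchesi and Murty conjectured that, for some constant $c>0$, braces of order $n\ge6$ have at least $cn$ thin edges. Zhang and Li recently confirmed this with the bound $\frac{n+2}{6}$ for simple braces and the bound $\frac n{13}$ for all braces. We prove that a simple brace of order $n\ge6$ has at least $\lceil\frac{n+12}{5}\rceil$ thin edges, and that equality holds for infinitely many $n$. When parallel edges are permitted, we obtain the bound $\lceil\frac{n+8}{5}\rceil$. Consequently, the largest constant for which the conjecture holds is $c=\frac15$.
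\end{abstract}

\section{Introduction}

All graphs in this paper are finite and have no loops. Parallel edges are permitted and are counted separately. An edge is \emph{single} if no other edge has the same ends. We write $d(v)$ for the degree of a vertex $v$, $N(v)$ for its set of neighbours, and $N(X)$ for the union of the sets $N(v)$ with $v\in X$. The set of edges between disjoint vertex sets $X$ and $Y$ is $E(X,Y)$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. Other terminology is as in \cite{BM}.

A connected graph with at least one edge is \emph{matching covered} if every edge lies in a perfect matching. The \emph{cut} with \emph{shores} $X$ and $V(G)\setminus X$ is the set of edges between these sets. It is \emph{trivial} if a shore has only one vertex, and \emph{tight} if every perfect matching contains exactly one of its edges. A \emph{brace} is a bipartite matching covered graph in which all tight cuts are trivial. To \emph{bicontract} a vertex of degree two with two distinct neighbours is to contract both its edges, keeping any parallel edges that arise. The \emph{retract} of a matching covered graph results from performing bicontractions for as long as possible. An edge $e$ of a brace $G$ is \emph{thin} if $G-e$ is matching covered and has a brace as its retract; otherwise it is \emph{nonthin}. The set of thin edges of $G$ is denoted by $T(G)$.

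Braces are the bipartite pieces of the tight cut decomposition of Lov\'asz \cite{Lovasz}, and thin edges drive the generation theorem of McCuaig \cite{McCuaig}. Carvalho, Lucchesi and Murty found two thin edges in every brace of order at least six, and asked for a linear number.

\begin{conjecture}\label{conj}\cite{CLM}
For some constant $c>0$, every brace $G$ of order $n\ge6$ satisfies $|T(G)|\ge cn$.
\end{conjecture}

He and Lu established the conjecture for cubic braces, and for simple braces in which the proportion of cubic vertices is bounded above by a constant smaller than $\frac25$; see the account in \cite[Section~1]{ZL}. Zhang and Li \cite{ZL} then proved it in full. They obtained the lower bounds $\frac{n+2}{6}$ for simple braces, $\frac n{13}$ for all braces, and $\frac{n+1}{5}$ for cubic braces, and they constructed cubic braces with $|T(G)|/n$ tending to $\frac15$. Their results place the best constant between $\frac16$ and $\frac15$ for simple braces, and between $\frac1{13}$ and $\frac15$ in general. We close both gaps.

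\begin{theorem}\label{thm:simple}
If $G$ is a simple brace of order $n\ge6$, then
\[
 |T(G)|\ge\left\lceil\frac{n+12}{5}\right\rceil .
\]
\end{theorem}

\begin{theorem}\label{thm:general}
If $G$ is a brace of order $n\ge6$, possibly with parallel edges, then
\[
 |T(G)|\ge\left\lceil\frac{n+8}{5}\right\rceil .
\]
\end{theorem}

Theorem~\ref{thm:simple} improves the known bound for cubic braces as well, and it is sharp already in that class. The infinite family in the next theorem is the one constructed in \cite{ZL}.

\begin{theorem}\label{thm:sharp}
For $n=18$, and for every $n\ge24$ with $n\equiv4\pmod{20}$, there is a simple cubic brace of order $n$ with exactly $\lceil\frac{n+12}{5}\rceil$ thin edges.
\end{theorem}

Thus $c=\frac15$ is the largest constant in Conjecture~\ref{conj}, with or without parallel edges. The case $n=18$ shows that the number $12$ in Theorem~\ref{thm:simple} cannot be increased. We have not determined whether the number $8$ in Theorem~\ref{thm:general} can be raised to $12$; the two bounds differ by at most one edge.

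From \cite{ZL} we take the description of nonthin edges by critical sets, the uncrossing of these sets, and the use of dominoes. Forests of nonthin edges occur in the work of He and Lu and in \cite{ZL}. Our count is organized differently. We fix four vertices, direct the nonthin edges towards them, and encode the resulting arcs in an auxiliary forest. The only arcs that are not accounted for come from certain $4$-cycles, and we pay for these by discharging.

Section~\ref{sec:prelim} lists the known results that we need. Section~\ref{sec:critical} constructs the forest, and Section~\ref{sec:squares} treats the $4$-cycles. Theorems~\ref{thm:simple} and~\ref{thm:general} are proved in Section~\ref{sec:number}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We use the following descriptions of tight cuts and of braces.

\begin{theorem}\label{thm:lovasz}\cite{Lovasz}
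Let $G$ be a bipartite matching covered graph with colour classes $A$ and $B$, each of size $q$.
\begin{enumerate}
\item A cut is tight if and only if it has a shore $Z$ with $|Z\cap B|=|Z\cap A|+1$ and $N(Z\cap A)\subseteq Z$.
\item If $q\ge3$, then $G$ is a brace if and only if $|N(X)|\ge|X|+2$ for every subset $X$ of a colour class with $1\le|X|\le q-2$.
\end{enumerate}
\end{theorem}

In particular, each vertex of a brace of order at least six has at least three neighbours. We also need two facts about deletion and retracts.

\begin{theorem}\label{thm:removable}\cite{CLM}
If $G$ is a brace of order at least six, then $G-e$ is matching covered for every edge $e$.
\end{theorem}

\begin{lemma}\label{lem:retract}\cite[Lemma~2.2]{ZL}
The retract of a matching covered graph $H$ is matching covered. Each of its tight cuts becomes a tight cut of $H$ when the contracted vertices are expanded.
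\end{lemma}

\section{Nonthin Edges and Critical Sets}\label{sec:critical}

In Sections~\ref{sec:critical}--\ref{sec:number}, $G$ is a brace of order $n=2q\ge6$ with colour classes $A$ and $B$. A vertex is \emph{trivalent} if it has exactly three neighbours. A trivalent vertex is \emph{cubic} if its degree is three, and \emph{heavy} otherwise.

\subsection{Nonthin Edges}

The first lemma extends one direction of \cite[Proposition~3.1]{ZL} to braces with parallel edges.

\begin{lemma}\label{lem:pair}
Let $e=uv$ be nonthin, with $u\in A$. Then $e$ is single, and there are sets $S\subseteq A$ and $R\subseteq B$ with $|S|+|R|=q-1$ and $E(S,R)=\{e\}$, such that $|S|\ge2$ unless $u$ is heavy, and $|R|\ge2$ unless $v$ is heavy.
\end{lemma}
\begin{proof}
If $e$ is not single, then $G-e$ is a brace by Theorems~\ref{thm:lovasz} and~\ref{thm:removable}, and it is its own retract. So $e$ is single. The vertices of degree two in $G-e$ are the cubic ends of $e$. Bicontracting one of them creates a vertex of degree at least four and changes no other degree. Hence the retract of $G-e$ is obtained by bicontracting the cubic ends of $e$.

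Expand a nontrivial tight cut of the retract to a tight cut of $G-e$, and let $Z$ be its shore given by Theorem~\ref{thm:lovasz}(i). Both shores have at least three vertices, so $S=Z\cap A$ and $R=B\setminus Z$ are nonempty. Also, $|S|+|R|=q-1$, and $G-e$ has no edge between $S$ and $R$. By Theorem~\ref{thm:lovasz}(ii), $e$ joins $S$ to $R$. If $S=\{u\}$, then $u$ is trivalent and $Z=N_{G-e}(u)+u$. If $u$ were cubic, $Z$ would be a single vertex of the retract. Hence $u$ is heavy. The argument for $R$ is symmetric.
\end{proof}

We call $(S,R)$ a \emph{pair} for $e$.

\subsection{Critical Sets and Arcs}

Fix a \emph{root}, consisting of two vertices of $A$ and two vertices of $B$. All other vertices are \emph{inner}. \emph{From now on, the words trivalent, cubic and heavy are applied to inner vertices only.} By Theorem~\ref{thm:lovasz}(ii), every nonempty set $X$ of inner vertices in one colour class satisfies
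\begin{equation}\label{eq:hall}
 |N(X)|\ge|X|+2 .
\end{equation}
Such a set is \emph{critical} if equality holds. For example, $\{u\}$ is critical exactly when $u$ is trivalent, and two trivalent vertices have at most two common neighbours. Parts (i) and (iv) below correspond to \cite[Lemmas~2.5 and~2.6]{ZL}. The root makes restrictions on the sizes of the sets unnecessary.

\begin{lemma}\label{lem:uncross}
Let $X$ and $Y$ be critical sets in the same colour class.
\begin{enumerate}
\item If $X\cap Y\ne\varnothing$, then $X\cup Y$ and $X\cap Y$ are critical, and $N(X\cap Y)=N(X)\cap N(Y)$.
\item If $X\cap Y=\varnothing$, then $|N(X)\cap N(Y)|\le2$, with equality if and only if $X\cup Y$ is critical.
\item If $u$ is inner and $N(u)\subseteq N(X)$, then $u\in X$.
\item If $|X|\ge2$ and $N(v)\cap X=\{u\}$, then $X-u$ is critical and $N(X-u)=N(X)-v$.
\end{enumerate}
\end{lemma}
\begin{proof}
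We have $|N(X\cup Y)|+|N(X)\cap N(Y)|=|X|+|Y|+4$ and $N(X\cap Y)\subseteq N(X)\cap N(Y)$. Together with \eqref{eq:hall}, this gives (i) and (ii). For (iii) and (iv), apply \eqref{eq:hall} to $X+u$ and to $X-u$, respectively.
\end{proof}

Let $uv$ be a single edge with $u$ inner. A \emph{witness} for $(u,v)$ is a critical set $X$ such that
\[
 N(u)-v\subseteq N(X)\qquad\text{and}\qquad v\notin N(X).
\]
In this case $u\notin X$, and $X+u$ is critical. We say that $u\to v$ is an \emph{arc} if $u$ is heavy or $(u,v)$ has a witness. Vertices of the root are not tails of arcs, and parallel edges carry no arcs. An edge is \emph{free} if it carries no arc, and \emph{two-way} if it carries two. An arc is \emph{short} if its tail is cubic and it has a witness of size one. It is \emph{long} if it is not short and its tail is not heavy.

\begin{lemma}\label{lem:free}
If a nonthin edge is free, then both sets of each of its pairs meet the root.
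\end{lemma}
\begin{proof}
Let $(S,R)$ be a pair for $uv$ with $u\in S$, and suppose that $S$ avoids the root. If $|S|=1$, then $u$ is heavy. Otherwise $S$ is critical, because $N(S)\subseteq(B\setminus R)+v$, and $S-u$ is a witness for $(u,v)$ by Lemma~\ref{lem:uncross}(iv). In both cases $u\to v$. The argument for $R$ is symmetric.
\end{proof}

\subsection{The Number of Arcs}

For a set $P$ of two vertices in one colour class, let $J(P)$ be the set of trivalent vertices adjacent to both. We call $P$ a \emph{hinge} if $|J(P)|\ge2$. Define a graph $\Phi$ on the inner vertices, with edges of two kinds.
\begin{itemize}
\item For each hinge $P$, include the edges of some tree with vertex set $J(P)$. The \emph{support} of such a \emph{hinge edge} is the set of its two ends.
\item For each long arc $u\to v$, choose an inclusion-minimal witness $X$, and join $u$ to any one vertex of $X$. The \emph{support} of this edge is $X+u$.
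\end{itemize}
Every support is critical and contains both ends of its edge. Let $\kappa$ be the number of components of $\Phi$. Since no edge of $\Phi$ joins $A$ to $B$, we have $\kappa\ge2$.

\begin{lemma}\label{lem:forest}
However the choices are made, $\Phi$ is a forest. If $G$ has no $4$-cycle, then $\kappa\ge8$.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ has a cycle, possibly of length two. Assume first that all its edges are hinge edges. Some vertex $x$ of the cycle is incident with two cycle edges from different hinges $P$ and $P'$, and then $N(x)=P\cup P'$. By Lemma~\ref{lem:uncross}(i), the other vertices of the cycle form a critical set. Its neighbourhood contains $P\cup P'$, contrary to Lemma~\ref{lem:uncross}(iii).

So the cycle has an edge $e$ that comes from a long arc $u\to v$. Choose it so that its chosen witness $X$ is as large as possible. The rest of the cycle is a path from $u$ to a vertex of $X$. Let its edges be $e_1,\dots,e_k$ in this order, with supports $S_1,\dots,S_k$, and let $i$ be the least index with $S_i\cap X\ne\varnothing$. We claim that $S_i=X+u$.

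If $i=1$, then $S_1\cap(X+u)$ is critical, contains $u$, and has at least two vertices. By Lemma~\ref{lem:uncross}(iv), $S_1\cap X$ is a witness for $(u,v)$. Hence $X+u\subseteq S_1$ by the minimality of $X$.

If $i>1$, then $L=S_1\cup\dots\cup S_{i-1}$ is critical, contains $u$, and is disjoint from $X$. By Lemma~\ref{lem:uncross}(ii), the set $P=N(u)-v$ has two vertices and equals $N(L)\cap N(X)$, and $L\cup X$ is critical. In particular, $u$ is cubic. The disjoint sets $S_i\cap L$ and $S_i\cap X$ are critical, and so is their union $S_i\cap(L\cup X)$. Their neighbourhoods therefore share two vertices, which must be those of $P$. So $S_i\cap X$ is a witness for $(u,v)$, and again $X\subsetneq S_i$.

The choice of $e$ gives $|S_i|\le|X|+1$. This proves the claim for $i=1$. For $i>1$, it shows that $S_i\cap L=\{w\}$ for a trivalent vertex $w$ with $P\subseteq N(w)$. If $w\ne u$, then $\{w\}$ is a witness for $(u,v)$, and $u\to v$ is short. So $w=u$, as claimed.

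If $|X|=1$, then $u$ is not trivalent, since $u\to v$ is long. Thus $X+u$ is not the support of a hinge edge, and $e_i$ comes from a long arc $u'\to v'$ other than $u\to v$. The only neighbour of $v'$ in $X+u$ is $u'$. Since $N(u)-v\subseteq N(X)$, we have $u'\ne u$, so $u'\in X$ and $v'\notin N(u)$. If $|X|=1$, then the witness $\{u\}$ of $(u',v')$ is not critical. If $|X|\ge2$, then $X-u'$ is a smaller witness for $(u,v)$ by Lemma~\ref{lem:uncross}(iv). Both are impossible, so $\Phi$ is a forest.

Now let $G$ have no $4$-cycle. Then $q\ge7$, there are no hinges, and no witness has size one. Moreover, two or three vertices of a colour class have at least five or six neighbours, respectively, so no critical set has size two or three. If $A$ contains no critical set of size at least two, then its $q-2$ inner vertices are isolated in $\Phi$. Otherwise let $Z\subseteq A$ be an inclusion-minimal such set, so that $|Z|\ge4$. Add to $\Phi$ the edges of a path with vertex set $Z$, each with support $Z$. The graph remains a forest. Indeed, a cycle would contain an edge coming from a long arc, and the argument above gives $X\subsetneq S_i$. As $|X|\ge2$, we have $S_i\ne Z$, so $e_i$ is an edge of $\Phi$ and the same contradiction follows. Hence $\Phi$ has at least four components in $A$, and likewise in $B$.
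\end{proof}

For each hinge $P=\{y,y'\}$ such that all vertices of $J(P)$ are cubic, select one edge $xx'$ of its tree. We call $(x,x';y,y')$ a \emph{square}, with \emph{twins} $x,x'$ and \emph{points} $y,y'$. Its edges are those of the $4$-cycle $xyx'y'$. One $4$-cycle may underlie two squares, with twins and points exchanged. We use the following parameters:
\begin{itemize}
\item $s$ is the number of squares, and $g$ is the number of hinges $P$ with at least two heavy vertices in $J(P)$;
\item $f$, $f_1$ and $\tau$ are the numbers of free edges, free single edges and two-way edges;
\item $\sigma=\sum_{v\in V(G)}(|N(v)|-3)$;
\item $\mu$ is the number of vertices that are incident with parallel edges and are not heavy (this includes any such vertex of the root).
\end{itemize}

\begin{lemma}\label{lem:count}
We have $5f-n\ge8+2\kappa+4\mu+(3f_1+2\tau+\sigma+2g-2s)$.
\end{lemma}
\begin{proof}
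Let $a$ be the number of arcs, and let $a_0$ be the number of arcs with a heavy tail. A short arc $x\to b$ corresponds to the hinge $P=N(x)-b$ together with its cubic vertex $x\in J(P)$. The hinge $P$ thus gives as many short arcs as $J(P)$ has cubic vertices, and it gives $|J(P)|-1$ edges of $\Phi$. Each long arc gives one edge of $\Phi$. By Lemma~\ref{lem:forest},
\[
 a\le a_0+(n-4-\kappa)+s-g .
\]
Since $|E(G)|=f+a-\tau$ and $2|E(G)|=3n+\sum_v(d(v)-3)$, we obtain
\begin{align*}
 5f-n&=3f+\sum_v(d(v)-3)+2\tau+2(n-a)\\
 &\ge 8+2\kappa+3f+\sum_v(d(v)-3)-2a_0+2\tau+2g-2s .
\end{align*}
Let $m(v)$ be the number of edges at $v$ that are not single. Then $3f=3f_1+\frac32\sum_vm(v)$ and $d(v)\ge|N(v)|+\frac12m(v)$. Hence
\[
 3f+\sum_v(d(v)-3)\ge3f_1+\sigma+2\sum_vm(v).
\]
A heavy vertex has $m(v)\ge2$ and is the tail of at most two arcs. Therefore $2\sum_vm(v)\ge2a_0+4\mu$, and the lemma follows.
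\end{proof}

\section{Free Edges and Squares}\label{sec:squares}

In this section we show that the expression in parentheses in Lemma~\ref{lem:count} is nonnegative. For a square $(x,x';y,y')$, we always write
\[
 N(x)=\{y,y',b\}\qquad\text{and}\qquad N(x')=\{y,y',b'\},
\]
and call $b$ and $b'$ the \emph{outer neighbours} of $x$ and $x'$. They are distinct by \eqref{eq:hall}. Every statement about a square may be applied with its twins, or its points, interchanged.

\subsection{Properties of Squares}

\begin{lemma}\label{lem:square}
Let $(x,x';y,y')$ be a square.
\begin{enumerate}
\item There is a short arc $x\to b$.
\item Every witness for $(y,x)$ contains $b'$ and contains neither $y$ nor $y'$. At most one of $(y,x)$ and $(y',x)$ has a witness.
\item If $y\to x$ is long, then either $x'b'$ is two-way, or $y$ is not cubic and $x'y$ is free.
\item If $y\to x$ is short, then $x\not\to y'$, and $xy'$ is free unless $y'$ is heavy.
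\item If $b$ is cubic and has an arc to a vertex other than $x$, then there is no long arc $y\to x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the set $\{x'\}$ is a witness. For (ii), a witness $Y$ for $(y,x)$ contains no neighbour of $x$ but contains a neighbour of $x'$, which must be $b'$. If $Y'$ is a witness for $(y',x)$, then $Y\cup Y'$ is critical. Adding $y$ and $y'$ to it adds only the neighbour $x$, contrary to \eqref{eq:hall}.

For (iii), let $Y$ be a witness for $(y,x)$. If $|Y|\ge2$, then $Y-b'$ is a witness for $(b',x')$ by Lemma~\ref{lem:uncross}(iv), so $x'b'$ is two-way. Suppose that $Y=\{b'\}$. Since the arc is long, $y$ has four neighbours and $N(y)-x=N(b')$. A witness for $(x',y)$ would contain a neighbour of $b'$, and hence a neighbour of $y$, which is impossible. A witness $Y'$ for $(y,x')$ would avoid $b'$ and share two neighbours with it. Then $Y'+b'$ would be critical with $N(y)\subseteq N(Y'+b')$, contrary to Lemma~\ref{lem:uncross}(iii). So $x'y$ is free.

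For (iv), write $N(y)=\{x,x',w\}$. By (ii), $\{b'\}$ is a witness, so $w\in N(b')$. A witness $L$ for $(x,y')$ avoids $x$ and $x'$ and contains a neighbour of $y$, so $w\in L$. Then $y,b,b'\in N(L)$, and adding $x$ and $x'$ to $L$ adds only the neighbour $y'$. This contradicts \eqref{eq:hall}. The last assertion of (iv) now follows from (ii).

For (v), write $N(b)=\{x,p,p'\}$, let $L$ be a witness for $(b,p')$, and suppose that $Y$ is a witness for $(y,x')$. We have $b\in Y\setminus L$ and $y,y'\notin Y$. Thus $x$ has neighbours in $Y$ and in $L$, but none in $Y\cap L$. By Lemma~\ref{lem:uncross}(i) and (ii), the sets $Y$ and $L$ are disjoint, $N(Y)\cap N(L)=\{x,p\}$, and $Y\cup L$ is critical. As $x\in N(L)$, the set $L$ contains $y$ or $y'$, so $x'\in N(L)$. Hence $N(y)\subseteq N(Y\cup L)$, which gives $y\in L$. Now $N(y)-x'\subseteq\{x,p\}\subseteq N(b)$. So $y$ is trivalent and $\{b\}$ is a witness for $(y,x')$. The arc is therefore not long.
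\end{proof}

A point $y$ of a square $(x,x';y,y')$ is \emph{closed} if $x\to y$ and $x'\to y$.

\begin{lemma}\label{lem:closed}
A vertex $c$ is a point of at most $|N(c)|-3$ squares whose other point is closed.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph on $N(c)$ in which the twins of each such square are joined by an edge. These edges belong to $\Phi$, so $\Gamma$ is a forest. It suffices to show that $\Gamma$ has at least three components, and we may assume that it has an edge.

Let $K$ be the vertex set of a component with an edge; it is critical. Let $x$ be a leaf of this component, let $(x,x';y,c)$ be the square giving its edge, and let $L$ be a witness for $(x,y)$. The set $K-x$ is critical and has $y$ and $c$ as neighbours. By Lemma~\ref{lem:uncross}(iii), $b\notin N(K-x)$. Since $b\in N(L)$ and $x\notin L$, the same statement shows that $L\cup(K-x)$ is not critical. Hence $L\cap K=\varnothing$. As $c\in N(L)$, the set $L$ meets another component of $\Gamma$.

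Suppose that there is only one other component, with vertex set $K'$. Apply the preceding paragraph to two leaves in $K$. We obtain distinct outer neighbours $b_1,b_2$ and witnesses $L_1,L_2$ that both meet $K'$. The set $K'$ is a singleton or is critical, so $M=L_1\cup L_2\cup K'$ is critical. It is disjoint from $K$, but $c,b_1,b_2\in N(K)\cap N(M)$. This contradicts Lemma~\ref{lem:uncross}(ii).
\end{proof}

We need one more lemma for squares with a heavy point.

\begin{lemma}\label{lem:heavy}
Let $(x,x';y,h)$ be a square in which $h$ is heavy, $x\not\to h$ and $x'\not\to h$.
\begin{enumerate}
\item No cubic vertex outside $\{x,x'\}$ shares two neighbours with $x$. In particular, $x$ is a twin of no other square.
\item Suppose that $y\to x$ is short and $b'$ is cubic, and write $N(y)=\{x,x',w\}$. Then $w$ is not trivalent, $Q'=(y,b';x',w)$ is a square, and $b'w$ is free. If $x'\to y$, then this arc is long.
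\end{enumerate}
\end{lemma}
\begin{proof}
The third neighbour of $h$ is joined to $h$ by parallel edges, so it is not cubic. A cubic vertex other than $x$ adjacent to $y$ and $b$ would be a witness for $(x,h)$. This proves (i).

In (ii), $w$ is adjacent to $y$ and $b'$. If $w$ were trivalent, $\{w\}$ would be a witness for $(x',h)$. Since $N(h)\ne N(y)$, we have $J(\{x',w\})=\{y,b'\}$, so $Q'$ is a square. The arc $x'\to b'$ is short, so $b'w$ is free by Lemma~\ref{lem:square}(iv) applied to $Q'$. Finally, $\{h\}$ is a witness for $(y,w)$. Hence Lemma~\ref{lem:square}(iv), again applied to $Q'$, excludes a short arc $x'\to y$.
\end{proof}

\subsection{The Discharging Rules}

Give charge $3$ to each free single edge, charge $1$ to each of the two arcs of a two-way edge, charge $|N(c)|-3$ to each vertex $c$, and charge $2$ to each hinge counted by $g$. The total is $3f_1+2\tau+\sigma+2g$. Each square will take charge $2$.

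When a square $Q=(x,x';y,y')$ \emph{collects at} a point $y$ that is not heavy, it takes charge $1$ by the first of the following rules that applies for some naming of its twins.
\begin{enumerate}[label=(P\arabic*)]
\item If $y$ is closed, take $1$ from the vertex $y'$.
\item If $y\to x$ is long and $x'b'$ is two-way, take $1$ from the arc $x'\to b'$.
\item If $y\to x$ is short and $x\to y$, take $1$ from the arc $y\to x$.
\item If $y\to x$ is short, take $\frac12$ from each of $xy'$ and $x'y$ when $x'y$ is free, and take $1$ from $xy'$ otherwise.
\item Take $1$ from a free edge among $xy$ and $x'y$.
\end{enumerate}
Rule (P4) will only be used when $y'$ is not heavy, so $xy'$ is free by Lemma~\ref{lem:square}(iv). If (P5) is reached, a free edge exists: this follows from Lemma~\ref{lem:square}(iii) if $y$ has an arc to a twin, and from the failure of (P1) otherwise.

The square $Q$ takes its charge as follows. In (S3)--(S5), exactly one point is heavy; we denote it by $h$ and the other point by $y$. Then $y$ is not closed, by Lemma~\ref{lem:closed} with $c=h$.
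\begin{enumerate}[label=(S\arabic*)]
\item If neither point is heavy, collect at both points.
\item If both points are heavy, take $2$ from the hinge $\{x,x'\}$.
\item If some twin, say $x'$, has an arc to $h$, take $1$ from $h\to x'$. If $y$ is cubic, take $1$ from $x'\to h$; otherwise collect at $y$.
\item If no twin has an arc to $h$ and one of $xy,x'y$ is free, take $2$ from one such edge.
\item In the remaining case, name the twins so that $y\to x$. Take $1$ from $x'\to b'$ if $x'b'$ is two-way, and from $b'w$ otherwise, where $N(y)=\{x,x',w\}$. If also $y\to x'$, take the second unit in the same way, with the twins interchanged. If not, then $x'\to y$; take the second unit from $b'\to x'$ if $x'b'$ is two-way, and from $b'w$ otherwise.
\end{enumerate}
Rule (S5) is well defined. Indeed, if $x'b'$ is not two-way, then $y\to x$ is short by Lemma~\ref{lem:square}(iii). So $y$ is cubic and $b'$ is trivalent. Since $b'\not\to x'$, the vertex $b'$ is cubic, and $b'w$ is free by Lemma~\ref{lem:heavy}(ii).

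A hinge is used by at most one square, and by Lemma~\ref{lem:closed} no vertex gives more than its charge. It remains to check the arcs and the free edges.

\begin{lemma}\label{lem:arcs}
Each arc gives at most $1$.
\end{lemma}
\begin{proof}
A square can take the charge of an arc $u\to v$ in four ways.
\begin{enumerate}[label=(\alph*)]
\item The vertex $u$ is a twin with outer neighbour $v$, and a point that is not heavy has an arc to the other twin. The rule is (P2) or (S5).
\item The vertex $u$ is a point and $v$ is a twin. The rule is (P3), or (S3) with $u=h$.
\item The vertex $u$ is a twin, $v$ is a heavy point, and the other point is cubic. The rule is (S3).
\item The vertex $v$ is a twin with outer neighbour $u$, and $v$ has an arc to a point. The rule is (S5).
\end{enumerate}

Each way occurs at most once. In (a) and (d) the arc determines the hinge of the square, and in (a) the point is unique by Lemma~\ref{lem:square}(ii). For (c), a heavy vertex has at most two cubic neighbours, so it is a point of at most one square. Suppose that (b) occurs for two squares $(x,x';y,y')$ and $(x,x'';y,b)$, where $u=y$ and $v=x$. Then $y$ is not heavy, so $y\to x$ is short and $x''\in N(b')$. Thus $N(\{x,x',x''\})=\{y,y',b,b'\}$, contrary to \eqref{eq:hall}.

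The vertex $v$ is heavy in (c) and cubic in (b) and (d). Also, (b) and (d) exclude each other by Lemma~\ref{lem:heavy}(i). Three combinations remain.

\emph{Ways (a) and (c).} Let $(x,x';y,h)$ take $x'\to h$ as in (c), and write $N(y)=\{x,x',w\}$. The square in (a) must be $(x',w;y,b')$. It does not use (S5), by Lemma~\ref{lem:heavy}(i). So one of its points has a long arc to $w$. But $y\to w$ is short, with witness $\{h\}$, and hence $(b',w)$ has no witness by Lemma~\ref{lem:square}(ii).

\emph{Ways (a) and (d).} Let $(x,x';y,y')$ take $x\to b$ as in (a), with $y\to x'$. By (d) and Lemma~\ref{lem:square}(v), the arc $y\to x'$ is short. So the cubic vertex $y$ shares two neighbours with $b$, one of which is $x$. This contradicts Lemma~\ref{lem:heavy}(i) for the square in (d), whose other twin is not adjacent to $x$.

\emph{Ways (a) and (b).} Let $Q=(x,x';y,y')$ take $x'\to b'$ as in (a), with $y\to x$. The square $Q'$ in (b) has the twin $b'$ and uses (P3) at the point $x'$. Its other twin is $y$ or $y'$, and this vertex has a short arc to $x$ with witness $\{b'\}$. By Lemma~\ref{lem:square}(ii), it is $y$. Thus $Q$ uses (S5), $Q'$ is the square of Lemma~\ref{lem:heavy}(ii), and $x'y$ is not free. If $y\to x'$, then $x'$ is closed in $Q'$, because $b'\to x'$. If $x'\to y$, then this arc is long, and (P2) applies to $Q'$ at $x'$ by Lemma~\ref{lem:square}(iii). In neither case is (P3) reached.
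\end{proof}

Let $\lambda(e)$ be the total charge taken from an edge $e$; it is zero unless $e$ is free and single. For an end $x$ of $e$, let $\lambda_x$ be the part taken by squares that contain $e$ and have $x$ as a twin.

\begin{lemma}\label{lem:edges}
Every free single edge $e=xy$ satisfies $\lambda_x,\lambda_y\le2$ and $\lambda(e)\le3$.
\end{lemma}
\begin{proof}
A square $(x,x';y,y')$ takes at most $1$ from $xy$ when it collects at $y$. It may instead take $2$ by (S4), or it may take up to $1$ more by (P4) at $y'$; both require $x\not\to y'$. The vertex $x$ is a twin of at most two squares containing $e$. If there are two, then $x$ has arcs to both its neighbours other than $y$, and each square takes at most $1$. Hence $\lambda_x\le2$, and similarly $\lambda_y\le2$.

We first treat an edge that gives charge under (S5). In the notation of that rule, it is $b'w$, where $w$ is not trivalent and $b'\not\to x'$. A square containing $b'w$ has the twin $b'$. Its hinge is not $N(b')-x'$, since $b'\not\to x'$. So it is the square $Q'$ of Lemma~\ref{lem:heavy}(ii). It follows that only one square $Q$ takes charge from $b'w$ under (S5), namely the one with hinge $N(x')-b'$. Now $Q'$ takes at most $1$ at $w$ and at most $1$ at $x'$. The square $Q$ takes at most $1$ unless $x'\to y$. In that case the arc $x'\to y$ is long, so $Q'$ uses (P1) or (P2) at $x'$. Thus $\lambda(b'w)\le3$.

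For every other edge $e=xy$, we have $\lambda(e)=\lambda_x+\lambda_y$. We may assume that both terms are positive, so that $x$ and $y$ are cubic.

\emph{Case 1: a square $(x,x';y,h)$ takes $2$ from $e$ by (S4).} Write $N(y)=\{x,x',w\}$. The hinge $\{x,x'\}$ gives no square, as $h$ is heavy. So the only square contributing to $\lambda_y$ is $(y,b;x,w)$, and $y\to x'$ is short. By Lemma~\ref{lem:heavy}(ii), $w$ is not trivalent. Hence this square uses (S1) and does not use (P4) at $w$. Thus $\lambda_y\le1$.

\emph{Case 2: a square $(x,x';y,y')$ takes $1$ from $e$ by (P4) at $y'$.} Here $y'\to x$ is short and $x'y'$ is not free. A square with twins $y$ and $b$ would give a short arc $y\to x'$, and then $x'y'$ would be free by Lemma~\ref{lem:square}(iv). So only $Q''=(y,y';x,x')$ contributes to $\lambda_y$. We show that $Q''$ takes nothing from $e$ at $x'$. To take something, it would have to use (P4) with a short arc $x'\to y$.

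If $y'\to x'$, then this arc is short, since otherwise (P2) would have applied at the cubic point $y'$. Then $x'\not\to y$ by Lemma~\ref{lem:square}(iv). If $x'\to y'$, then this arc is long, by Lemma~\ref{lem:square}(iv) applied to $Q''$ and the fact that $y'\to x$. Then $Q''$ uses (P1) or (P2) at $x'$. Hence $\lambda_y\le1$.

\emph{Case 3: neither of the above occurs, at either end of $e$.} Each square then takes at most $\frac32$ from $e$. We show that $\lambda_x\le\frac32$. We may assume that $x$ is a twin of two squares $(x,x';y,y')$ and $(x,x'';y,b)$, so $N(y)=\{x,x',x''\}$. Since $\lambda_y>0$, we may assume by symmetry that $y$ is a twin of a square with points $x$ and $x'$. Its other twin is $y'$, so $y\to x''$ is short. Also, $x\to b$. If $b$ is heavy, then $(x,x'';y,b)$ uses (S3) and takes nothing from $e$. Otherwise it uses one of (P1)--(P4) at $y$ and takes at most $\frac12$ from $e$. The first square takes at most $1$. Thus $\lambda_x\le\frac32$, and similarly $\lambda_y\le\frac32$.
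\end{proof}

Lemmas~\ref{lem:count}, \ref{lem:closed}, \ref{lem:arcs} and~\ref{lem:edges} give the main estimate.

\begin{proposition}\label{prop:main}
For every root,
\[
 5f-n\ge8+2\kappa+4\mu+\sum_e(3-\lambda(e)),
\]
where the sum is over the free single edges and all its terms are nonnegative.
\end{proposition}

\section{The Number of Thin Edges in Braces}\label{sec:number}

Put $t=|T(G)|$. We begin with two lemmas that choose the root.

\begin{lemma}\label{lem:root}
Let the root be the vertex set of a $4$-cycle $C$ with $j$ thin single edges. Then
\[
 5t-n\ge2\kappa+4\mu+5j+\sum_e(3-\lambda(e)),
\]
where the sum is over the thin single edges outside $C$.
\end{lemma}
\begin{proof}
If both sets of a pair for an edge $e$ meet the root, then an edge of $C$ joins them, and this edge is $e$. So by Lemma~\ref{lem:free}, all nonthin free edges lie on $C$. Let there be $k$ of them, so that $k\le4-j$. The edges of $C$ are free and give no charge, because every edge that gives charge has an inner end. Let $t'$ be the number of thin edges that are not free. Then $t=f-k+t'$, and Proposition~\ref{prop:main} gives
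\[
 5t-n\ge8+2\kappa+4\mu+3(j+k)-5k+\sum_e(3-\lambda(e)).
\]
Here we have used that each thin edge that is not free contributes $5$ to $5t$ and only $3$ to the sum. Finally, $8+3j-2k\ge5j$.
\end{proof}

\begin{lemma}\label{lem:no4}
If $G$ has no $4$-cycle and has $t_1$ thin single edges, then $5t-n\ge10+3t_1$.
\end{lemma}
\begin{proof}
Fix a perfect matching $M$ and a pair $(S,R)$ for each nonthin edge $e$. Say that an edge of $M$ \emph{blocks} $e$ if it joins $A\setminus S$ to $B\setminus R$. Since $|A\setminus S|=|R|+1$ and $E(S,R)=\{e\}$, exactly one edge of $M$ blocks $e$ if $e\notin M$, and exactly two do if $e\in M$. Nonthin edges are single, so there are at most $3q+\frac\sigma2$ of them. By averaging, some $ab\in M$, with $a\in A$, blocks at most $4+\frac{\sigma}{2q}$ edges.

Choose $a'\in N(b)-a$ and $b'\in N(a)-b$, and take $\{a,a',b,b'\}$ as the root. Let $e$ be a nonthin free edge other than $ab$, $ab'$ and $a'b$. Both sets of its pair meet the root by Lemma~\ref{lem:free}, and none of these three edges joins them. Hence $a\notin S$ and $b\notin R$, so $ab$ blocks $e$. The number $k$ of nonthin free edges therefore satisfies $k\le7+\frac\sigma2$.

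There are no squares, and $\kappa\ge8$ by Lemma~\ref{lem:forest}. Thus Lemma~\ref{lem:count} gives $5f-n\ge24+\sigma+3f_1$. As in the preceding proof,
\[
 5t-n\ge24+\sigma+3(k+t_1)-5k\ge10+3t_1 .\qedhere
\]
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:simple}}

Following \cite{ZL}, a \emph{domino} is the union of two $4$-cycles that share exactly one edge and its ends. These two vertices are its \emph{centres}. We call the two edges that avoid the centres its \emph{end edges}, and we call the domino \emph{rigid} if both centres have degree three in $G$. These notions do not depend on the root.

\begin{lemma}\label{lem:domino}
In a simple brace, both end edges of a rigid domino are thin.
\end{lemma}
\begin{proof}
Let the two $4$-cycles be $xyx'y'$ and $x'y'wz$, with $x\in A$. Suppose that $xy$ has a pair $(S,R)$ with $|S|,|R|\ge2$. Then $x'\notin S$ and $y'\notin R$. If $w\notin S$, then $N(S-x)\subseteq(B\setminus R)-y'$, so $|N(S-x)|\le|S|$. This contradicts Theorem~\ref{thm:lovasz}(ii). Hence $w\in S$, and similarly $z\in R$. But then $wz\in E(S,R)$, a contradiction.
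\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:simple}]
We show that $5t-n\ge12$. If $G$ has no $4$-cycle, this follows from Lemma~\ref{lem:no4}, since $t_1=t\ge1$. If some $4$-cycle has two thin edges, Lemma~\ref{lem:root} gives $5t-n\ge14$. So assume that $G$ has a $4$-cycle and that each $4$-cycle has at most one thin edge. By Lemma~\ref{lem:domino},
\begin{equation}\label{eq:centre}
 \text{no thin edge joins the centres of a rigid domino.}
\end{equation}

Suppose first that some rigid domino has an end edge $xy$ whose ends both have degree three. Denote its $4$-cycles by $xyx'y'$ and $C=x'y'wz$, and take $V(C)$ as the root. Both $xy$ and $wz$ are thin. The only inner neighbour of $y'$ is $x$, and the only inner neighbour of $x'$ is $y$. Therefore a square containing $xy$ contains neither $x'$ nor $y'$. It would form with $xyx'y'$ a rigid domino with centres $x$ and $y$, contrary to \eqref{eq:centre}. So $\lambda(xy)=0$, and Lemma~\ref{lem:root} gives $5t-n\ge4+5+3=12$.

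Now suppose that there is no such domino. We claim that, for any root, every thin edge $e=xy$ has $\lambda(e)\le2$. Otherwise $\lambda_x$ and $\lambda_y$ are both positive, by Lemma~\ref{lem:edges} and the absence of heavy vertices. Take any two squares $(x,x';y,y')$ and $(y,y'';x,x'')$. Distinct cubic vertices have distinct neighbourhoods, so $x'=x''$ if and only if $y'=y''$. By \eqref{eq:centre}, both equalities hold. Hence exactly two squares contain $e$, and they have the same $4$-cycle $xyx'y'$, all of whose vertices are cubic. One of them, say $(x,x';y,y')$, takes more than $1$ from $e$. It must use (P4) at $y'$, with a short arc $y'\to x$. Then $b'$ is adjacent to $x'$ and to the third neighbour $w$ of $y'$. The cycles $xyx'y'$ and $x'y'wb'$ form a rigid domino with end edge $xy$, a contradiction. This proves the claim.

If some $4$-cycle has a thin edge, take its vertex set as the root. Lemma~\ref{lem:root} and the claim give $5t-n\ge9+(t-1)$. Then $4t\ge n+8\ge14$, so $t\ge4$ and $5t-n\ge12$. If no $4$-cycle has a thin edge, take the vertex set of any $4$-cycle as the root. No thin edge gives charge, so $5t-n\ge4+3t$. Then $t\ge5$, and again $5t-n\ge12$.
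\end{proof}

\subsection{The Proof of Theorem~\ref{thm:general}}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:general}]
We show that $5t-n\ge8$. By Theorem~\ref{thm:simple} and Lemma~\ref{lem:no4}, we may assume that $G$ has a $4$-cycle and has two vertices $z,z'$ joined by parallel edges. By Lemma~\ref{lem:root}, it suffices to find a $4$-cycle whose vertex set, taken as the root, gives $\mu\ge1$ or $\kappa\ge4$.

If $z$ or $z'$ lies on a $4$-cycle, this cycle gives $\mu\ge1$. Otherwise $q\ge4$, and we take any $4$-cycle. We may assume that $\mu=0$, so that $z$ and $z'$ are heavy. Neither is the tail of a long arc. As neither lies on a $4$-cycle, neither is an end of a hinge edge, and neither $\{z\}$ nor $\{z'\}$ is a witness. When constructing $\Phi$, we can therefore join the tail of each long arc to a vertex other than $z$ and $z'$. These two vertices are then isolated in $\Phi$. Each colour class has another inner vertex, so $\kappa\ge4$.
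\end{proof}

\section{Cubic Braces Attaining the Bound}\label{sec:sharp}

We use three results of Zhang and Li: their Lemma~6.6, their Proposition~3.1 with Lemma~3.2, and the construction in the proof of their Theorem~1.4.

\begin{lemma}\label{lem:ZL}\cite{ZL}
\begin{enumerate}
\item Take two disjoint simple cubic braces, remove two disjoint edges from each, and match the four resulting vertices of degree two in the first to those in the second. If the new graph is bipartite, then it is a simple cubic brace.
\item Let $S$ be a subset of a colour class of a simple brace of order $2q\ge12$, with $2\le|S|\le q-3$ and $|N(S)|=|S|+2$. If $N(v)\cap S=\{u\}$, then $uv$ is nonthin.
\item For each integer $k\ge0$, some simple cubic brace of order $20k+24$ has at most $4k+8$ thin edges.
\end{enumerate}
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:simple}, we only need braces with at most the stated number of thin edges. For $n=20k+24$ we have $\lceil\frac{n+12}{5}\rceil=4k+8$, so Lemma~\ref{lem:ZL}(iii) applies.

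For $n=18$, define a graph $G_m$ with vertices $a_i,x_i,c_i,b_i,y_i,d_i$ and edges
\[
 a_ib_i,\quad x_iy_i,\quad c_id_i,\quad x_ib_i,\quad x_id_i,\quad a_iy_i,\quad c_iy_i,\quad a_id_{i+1},\quad c_ib_{i+1},
\]
where $i$ ranges over the integers modulo $m$. Thus $G_m$ is a ring of $m$ dominoes, and $G_1=K_{3,3}$. The graph $G_{m+1}$ arises from $G_m$ and $K_{3,3}$ by the operation of Lemma~\ref{lem:ZL}(i), with $a_md_1$ and $c_mb_1$ removed from $G_m$. Hence $G_3$ is a simple cubic brace of order $18$.

Apply Lemma~\ref{lem:ZL}(ii) in $G_3$. The set $\{a_i,x_i\}$ shows that $x_id_i$ and $a_id_{i+1}$ are nonthin, and $\{c_i,x_i\}$ does the same for $x_ib_i$ and $c_ib_{i+1}$. The sets $\{b_i,y_i\}$ and $\{d_i,y_i\}$ show that $c_iy_i$ and $a_iy_i$ are nonthin. Finally, $\{a_{i-1},x_{i-1},c_{i-1},x_i\}$ has six neighbours and shows that $x_iy_i$ is nonthin. Only the six edges $a_ib_i$ and $c_id_i$ can be thin, and $6=\frac{18+12}{5}$.
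\end{proof}

\begin{thebibliography}{9}
\bibitem{BM} J.~A. Bondy and U.~S.~R. Murty, \emph{Graph Theory}, Springer, 2008.
\bibitem{CLM} M.~H. de Carvalho, C.~L. Lucchesi and U.~S.~R. Murty, Thin edges in braces, \emph{Electron. J. Combin.} 22(4) (2015), \#P4.14.
\bibitem{Lovasz} L. Lov\'asz, Matching structure and the matching lattice, \emph{J. Combin. Theory Ser. B} 43 (1987), 187--222.
\bibitem{McCuaig} W. McCuaig, Brace generation, \emph{J. Graph Theory} 38 (2001), 124--169.
\bibitem{ZL} T. Zhang and W. Li, Thin edges in braces, arXiv:2611.14988, 2026.
\end{thebibliography}

\end{document}
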